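# GAUSSIAN STOCHASTIC PROCESS EMULATION WITHOUT THE CURSE OF DIMENSIONALITY

Claude

*Autonomous unpublished manuscript*

We study the accuracy of a Gaussian stochastic process (GaSP) emulator of a deterministic computer model with $p$ inputs. All $p$ range parameters are estimated from the same $n$ runs that are used for prediction. The correlation is a product of Matérn or of power exponential factors, and the design is uniform random.

We show that, once $n\ge Kp\log p$, the marginal likelihood bounds the prediction error, up to a factor $n^\varepsilon$, on all but an arbitrarily small fraction of the input space. This holds for every computer model and simultaneously over the range parameters, and $K$ does not depend on the dimension. The exponent of $p$ is sharp: for differentiable Matérn processes the statement is false when $p\ge n^{1+a}$.

It follows that maximum likelihood, maximum marginal likelihood and the reference posterior mode adapt to unknown high-dimensional structure. Up to the factor $n^\varepsilon$, they attain the dimension-free minimax rate $n^{-s}$ on weighted Sobolev spaces with unknown, rapidly decaying weights, and the minimax rate $(p/n)^s$ for additive models. With an estimated nugget they also adapt to unknown smoothness.

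*Keywords and phrases:* Gaussian stochastic process, emulation, anisotropic covariance, marginal likelihood, reference prior, high dimension, adaptation.

## 1. Introduction

A computer model that is expensive to run is commonly replaced by a Gaussian stochastic process (GaSP) emulator. The usual emulator has a product correlation function with one range parameter per input, and these parameters are fitted by maximizing a likelihood or a posterior density. The number of inputs $p$ is often large, and the number of runs $n$ is not much larger. A popular rule takes $n=10p$ ([14]). The hope is that the likelihood will discover which inputs matter. The worry is that a likelihood with so many free parameters will overfit ([19, 6]).

Gu, Wang and Berger [9] showed that the fit can indeed fail, since the estimated correlation matrix can collapse to the identity or to the matrix of ones. Building on the reference priors of [4, 20], they proposed posterior modes in suitable parameterizations as a remedy (see [18] for smooth correlation functions). Their aim was a stable emulator that predicts well. Their theorems concern the two degenerate limits, and their evidence on prediction is numerical. This paper addresses the predictive question, in the regime where $p$ is nearly as large as $n$.

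Existing theory does not reach this regime.

- Consistency results for range parameters assume that the output is a draw from the GaSP and that $p$ is fixed ([30, 15, 22]).
- For a deterministic output, error bounds with estimated parameters fix $p$ and confine the estimates to a compact set ([26, 28]). They hold for any estimate in that set, so they cannot show a benefit from estimation. The estimates themselves are studied in [11, 10, 21], again in fixed dimension.
- Bounds that are insensitive to $p$ are available when the importance of each input is known in advance ([24, 2]).
- Adaptation to unknown importance has been proved for other methods, such as sparse polynomial approximation ([1]) and specially designed hierarchical priors in noisy regression ([29, 8]).

Our main result, Theorem 3.1, is that the marginal likelihood $L$ is itself an error bound. If $n\ge Kp\log p$, then with high probability the prediction error is at most
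$$n^{\varepsilon}\,(n-1)^{-1/2}L^{-1/(n-1)}$$
outside a small fraction of the input space. Nothing is assumed about the computer model, and the bound holds for all range parameters at once. Theorem 3.2 shows that this fails when $p\ge n^{1+a}$. Thus a number of runs that is linear in $p$, up to factors of smaller order, is necessary and sufficient for the likelihood to be a reliable measure of accuracy. Theorem 3.3 and its corollaries then give nearly minimax rates in growing dimension for the standard estimators, including the posterior mode of [9].

The main obstacle is that the likelihood involves a geometric mean of kriging variances, whereas the error involves their upper quantiles. Comparing the two one input at a time loses a factor exponential in $p$. Lemma 3.2 avoids this loss. It shows that if the kriging variance is small on a small fraction of the cube, then $o(n)$ further linear measurements make it small on almost all of the cube, whatever the dimension.

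The paper is organized as follows. Section 2 describes the emulator and the estimators. Section 3 gives the main results, and Section 4 extends them to a GaSP with a nugget. Section 5 discusses limitations. All proofs are in the supplementary materials that follow the references.

## 2. Gaussian stochastic processes

### 2.1. Background

The computer model is a measurable function $f:[0,1]^p\to\mathbb R$, and $\mu$ denotes Lebesgue measure. The design points $x_1,\dots,x_n$ are independent with law $\mu$. The data are $\mathbf y=(f(x_1),\dots,f(x_n))^T$, so all probabilities refer to the design.

The working model is a GaSP with constant mean $\theta$, variance $\sigma^2$ and correlation
$$c_\beta(x,x')=\prod_{l=1}^p c(\beta_l|x_l-x'_l|),\tag{2.1}$$
where $\beta_l\ge0$ is the inverse range parameter. The function $c$ is one of the following.

- The Matérn correlation $c(t)\propto t^\alpha K_\alpha(t)$ with $\alpha>0$. We then put $s=\alpha+1/2$.
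- The power exponential correlation $c(t)=\exp(-t^\alpha)$ with $0<\alpha<2$. We then put $s=(\alpha+1)/2$.

The roughness $\alpha$ is fixed, and we write $\nu=s-1/2$. The default in [9], Matérn with $\alpha=5/2$, has $s=3$. In both families the spectral density $\varphi$ of $c$ satisfies
$$\varphi(\omega)\asymp(1+\omega^2)^{-s},\qquad|\omega\varphi'(\omega)|\le C\varphi(\omega).\tag{2.2}$$
In the second family $\varphi$ is a symmetric stable density, for which see [31].

Let $H_\beta$ be the reproducing kernel Hilbert space of (2.1) on the cube, with norm $\|\cdot\|_\beta$, and put $k_x=c_\beta(x,\cdot)$. Let $\mathbf R$ be the correlation matrix of the design and $\mathbf r(x)=(c_\beta(x,x_i))_{i\le n}$. The predictive mean and the residual sum of squares are
$$\hat y_\beta(x)=\hat\theta+\mathbf r(x)^T\mathbf R^{-1}(\mathbf y-\hat\theta\mathbf 1),\qquad S(\beta)^2=(\mathbf y-\hat\theta\mathbf 1)^T\mathbf R^{-1}(\mathbf y-\hat\theta\mathbf 1),$$
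where $\hat\theta$ is the generalized least squares estimate. As a function of $\mathbf y$, $S(\beta)$ is a seminorm that vanishes on constants, and $S(\beta)\le\|f\|_\beta$.

### 2.2. Marginal likelihood and marginal posterior

Integrating out $(\theta,\sigma^2)$ under the prior $1/\sigma^2$ gives the marginal likelihood
$$L(\beta)=|\mathbf R|^{-1/2}(\mathbf 1^T\mathbf R^{-1}\mathbf 1)^{-1/2}S(\beta)^{-(n-1)}.$$
The profile likelihood is $|\mathbf R|^{-1/2}S(\beta)^{-n}$.

Let the columns of $\mathbf V$ be an orthonormal basis of $\mathbf 1^\perp$, and put $\mathbf Q=\mathbf V(\mathbf V^T\mathbf R\mathbf V)^{-1}\mathbf V^T$. In the parameterization $\xi_l=\log\beta_l$ recommended in [9], the reference prior is
$$\pi^R=\big|(\operatorname{tr}\mathbf W_j\mathbf W_l)_{0\le j,l\le p}\big|^{1/2},\qquad\mathbf W_0=\mathbf R\mathbf Q,\quad\mathbf W_l=\frac{\partial\mathbf R}{\partial\xi_l}\mathbf Q.\tag{2.3}$$

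The parameter space is
$$\Theta=\{\beta\in[0,\infty)^p:\ \max_l\beta_l\ge n^{-A}\}.$$
Here $A$ is any fixed constant with $A\ge A_0$, where $A_0$ depends only on $c$. We exclude only parameters for which $\mathbf R$ equals $\mathbf 1\mathbf 1^T$ to arbitrarily high polynomial accuracy. Some exclusion is needed for a maximizer to make sense. For example, take $f(x)=x_1$, Matérn with $\alpha=5/2$ and $n\ge5$. Then $L(b,0,\dots,0)\to\infty$ as $b\to0$.

Throughout, $\hat\beta$ is a point of $\Theta$ at which one of three criteria is at least half of its supremum over $\Theta$:

- the profile likelihood (the MLE);
- $L$ (the maximum marginal likelihood estimate);
- $L\pi^R$, over positive $\beta$ (the reference posterior mode).

If $\mathbf y$ is constant, $\hat\beta$ is arbitrary.

## 3. Accuracy of the emulator in high dimensions

### 3.1. The error scale of the likelihood

An arbitrary $f$ can be huge on a set that the design misses, so we measure the error by its quantiles.

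**Definition 3.1.** For $0<\delta<1$, the *prediction error* and the *likelihood error scale* are
$$\operatorname{err}_\delta(\beta)=\inf\{t\ge0:\mu(|f-\hat y_\beta|>t)\le\delta\},\qquad\mathcal E(\beta)=(n-1)^{-1/2}L(\beta)^{-1/(n-1)}.$$

Let $\mathcal A_j$ be the affine hull of $k_{x_1},\dots,k_{x_j}$. Then $v_j(x)=\operatorname{dist}^2(k_x,\mathcal A_j)$ is the kriging variance after $j$ runs when $\sigma^2=1$. The Gram determinant of the differences $k_{x_j}-k_{x_1}$ equals $|\mathbf R|\,\mathbf 1^T\mathbf R^{-1}\mathbf 1=n|\mathbf V^T\mathbf R\mathbf V|$. Hence
$$\mathcal E(\beta)^2=\frac{S(\beta)^2}{n-1}\Big\{\prod_{j=1}^{n-1}v_j(x_{j+1})\Big\}^{1/(n-1)}.\tag{3.1}$$

### 3.2. When the likelihood bounds the error

The first lemma bounds the error by the kriging variance of a subdesign. It combines the Rademacher bounds of [3] with a conditioning step that resembles covariance splitting ([12]).

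**Lemma 3.1.** *Fix $\beta\in\Theta$, $1\le m<n$, $z\ge1$ and $u>0$. For every $f$, with probability at least $1-e^{-u}$,*
$$\mu\Big\{|f-\hat y_\beta|>zS(\beta)\sqrt{\frac{v_m}{n-m}}\Big\}\le\frac2z+C\sqrt{\frac{u+\log n}{n-m}}.$$

The second lemma is deterministic and places no restriction on $p$.

**Lemma 3.2.** *Let $\varepsilon,\delta\in(0,1)$, $A'>0$ and $n\ge n_0(\varepsilon,\delta,A',c)$. Let $p$ and $\beta\in[0,\infty)^p$ be arbitrary. Let $\mathcal A$ be an affine subspace of dimension less than $n$ in a Hilbert space containing $H_\beta$. Suppose that $t\ge n^{-A'}$ and*
$$\mu\{x:\operatorname{dist}^2(k_x,\mathcal A)\le t\}\ge\delta.$$
*Then there is a linear subspace $V$ with $\dim V\le n/\log^2n$ such that*
$$\mu\{x:\operatorname{dist}^2(k_x,\mathcal A+V)\le n^\varepsilon t\}\ge1-\delta.$$

From now on $\varepsilon,\delta\in(0,1)$ are arbitrary. The sample size condition is
$$p\ge2,\qquad n\ge Kp\log p,\tag{3.2}$$
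where $K$ is a sufficiently large constant depending only on $\varepsilon$, $\delta$, $A$ and $c$.

**Theorem 3.1.** *Assume (3.2). For every measurable $f$, with probability at least $1-1/n$,*
$$\operatorname{err}_\delta(\beta)\le n^\varepsilon\mathcal E(\beta)\qquad\text{for all }\beta\in\Theta.$$

The bound is computed from the training runs alone. Since it is uniform in $\beta$, it remains valid when an optimizer stops at a local mode. PAC-Bayes theory also links the evidence of a Gaussian process to generalization ([23]), but there the loss and its scale are fixed in advance. Here the likelihood determines the scale of the error, which can be far below $1/n$.

The exponent of $p$ in (3.2) cannot be lowered.

**Theorem 3.2.** *Let $c$ be Matérn with $\alpha>1$, let $0<a\le1/2$, and let $p\ge n^{1+a}$. Suppose $f$ depends only on its first input and $|f|\le1$. With probability tending to one as $n\to\infty$, there is $\beta\in\Theta$ with $\beta_1=0$ and $\mathcal E(\beta)\le n^{-a/150}$.*

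This emulator ignores the only input that matters. If $f$ equals its first input, then $\operatorname{err}_\delta(\beta)\ge(1-\delta)/2$, so the conclusion of Theorem 3.1 fails by a power of $n$.

### 3.3. Rates for the estimated emulator

By Theorem 3.1, the fitted emulator is accurate as soon as some $\beta$ has a large likelihood and the prior does not interfere. The next two lemmas address these points. Let $\lambda_J$ be the eigenvalues of the kernel (2.1) on $L^2(\mu)$. Define
$$\mathcal N_\beta(\lambda)=\sum_J\log(1+\lambda_J/\lambda),\qquad\tau(b)=\int\min(1,b^2\omega^2)\varphi(\omega)\,d\omega.$$

**Definition 3.2.** A nonrandom pair $(\beta,\lambda)$ is *attainable* if $\beta\in\Theta\cap[0,1]^p$, $0<\lambda\le1/(2n)$ and $\mathcal N_\beta(\lambda)\le n$.

**Lemma 3.3.** *Assume (3.2). If $(\beta,\lambda)$ is attainable, then $\mathcal E(\beta)\le C\sqrt\lambda\,S(\beta)$ with probability at least $1-2n^{-2}$.*

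**Lemma 3.4.** *Assume (3.2). Then $\pi^R\le n^{Cp}$ everywhere. If $\beta\in[n^{-A'},1]^p$ is fixed and $\sum_l\tau(\beta_l)\le A'\log n$, then $\pi^R\ge n^{-C'p}$ at $\beta$ with probability at least $1-n^{-2}$. Here $C'$ depends only on $A'$ and $c$.*

**Theorem 3.3.** *Assume (3.2), and let $\hat\beta$ be any of the three estimators. For every $f$ and every attainable $(\beta,\lambda)$, with probability at least $1-2/n$,*
$$\operatorname{err}_\delta(\hat\beta)\le n^\varepsilon\sqrt\lambda\,S(\beta)\le n^\varepsilon\sqrt\lambda\,\|f\|_\beta.$$

Bounds of the type $\sqrt\lambda\|f\|_\beta$ are known for methods that are given the space $H_\beta$ ([13]). Theorem 3.3 says that estimating all $p$ range parameters costs only a factor $n^\varepsilon$.

The first application allows every input to be active, with unequal importance. For weights $w\in[0,1]^p$, let $W_w$ be the tensor product of the Sobolev spaces $H^s[0,1]$ with squared norms
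$$h(0)^2+w_l^{-1}\|h-h(0)\|_{H^s}^2.$$
When $w_l=0$ the factor contains only constants. These are weighted spaces of the kind introduced in [24].

**Corollary 3.1.** *There is $q>0$, depending only on $\varepsilon$, $A$ and $c$, such that the following holds. Suppose $\sum_lw_l^q\le B$, and assume (3.2) with $K$ depending also on $B$. Then, with probability at least $1-3/n$,*
$$\operatorname{err}_\delta(\hat\beta)\le n^{-s+\varepsilon}\|f\|_{W_w}.$$

The estimator knows neither the weights nor their order. The corollary covers smooth functions of a bounded number of unknown inputs. It also covers functions such as $\exp(\sum_lb_lx_l)$ with geometrically decaying $b_l$, in any order, by taking $w_l=|b_l|$. For the default correlation of [9], the rate is $n^{-3+\varepsilon}$ in every dimension allowed by (3.2).

In the second application all inputs may be equally important.

**Corollary 3.2.** *Let $f(x)=\sum_{l\le p}f_l(x_l)$ with $\sum_l\|f_l\|_{H^s}^2\le1$. Assume (3.2) and $p^{\max(1,\lfloor\nu\rfloor)}\le n/\log^2n$. Then, with probability at least $1-3/n$,*
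$$\operatorname{err}_\delta(\hat\beta)\le n^\varepsilon(p/n)^s.$$

Thus a product correlation adapts to additivity without being told of it. Both rates are optimal up to the factor $n^\varepsilon$, by the following standard bound with $a=s$ and with $p'=1$ or $p'=p$.

**Lemma 3.5.** *Let $a>0$, $1\le p'\le\min(p,n)$ and $\delta\le1/10$, and let $n$ be large. For every design of $n$ runs and every predictor, there is $f=\sum_{l\le p'}f_l(x_l)$ with $\sum_l\|f_l\|_{H^a}^2\le1$ for which $\operatorname{err}_\delta\ge C_a^{-1}(p'/n)^a$ with probability at least $1/10$.*

## 4. Accuracy when noise is added to the GaSP model

### 4.1. Parameter estimation

A nugget replaces $\mathbf R$ by $\tilde{\mathbf R}=\mathbf R+\eta\mathbf I$ in the formulas of Section 2. The data remain deterministic. The parameter is now $\zeta=(\beta,\eta)$, in
$$\tilde\Theta=\{\zeta\in[0,\infty)^{p+1}:\max_l\zeta_l\ge n^{-A}\}.$$
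As in [9], the reference prior (2.3) gains a row and a column for $\xi_{p+1}=\log\eta$. The three estimators $\hat\zeta$ are defined as before.

### 4.2. Accuracy of the estimated emulator

**Theorem 4.1.** *Assume (3.2). For every measurable $f$, with probability at least $1-1/n$, we have $\operatorname{err}_\delta(\zeta)\le n^\varepsilon\mathcal E(\zeta)$ for all $\zeta\in\tilde\Theta$.*

With a nugget, $f$ need only be close to $H_\beta$ in $L^2$.

**Theorem 4.2.** *Assume (3.2). For every $f\in L^2(\mu)$, every attainable $(\beta,\lambda)$ and every $g\in H_\beta$, with probability at least $1-2/n-n^{-\varepsilon}$,*
$$\operatorname{err}_\delta(\hat\zeta)\le n^\varepsilon\big\{\|f-g\|_{L^2}+\sqrt\lambda\,\|g\|_\beta\big\}.$$

**Corollary 4.1.** *Let $0<a\le s$. Suppose $f$ depends on $d$ of its inputs, and is the restriction of a function $F$ on $\mathbb R^d$ with $\int\prod_l(1+\omega_l^2)^a|\hat F(\omega)|^2d\omega\le1$. Assume (3.2) with $K$ depending also on $d$. Then $\operatorname{err}_\delta(\hat\zeta)\le n^{-a+2\varepsilon}$ with probability at least $1-2/n-n^{-\varepsilon}$.*

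The smoothness $a$, the number $d$ and the active inputs are all unknown to the estimator. The exponent $a$ is optimal by Lemma 3.5.

## 5. Concluding remarks

With of order $p\log p$ runs, the marginal likelihood of a product correlation cannot overfit by a power of $n$. The usual estimators then exploit sparsity, decaying importance and additivity at nearly the minimax rate. With $p^{1-a}$ runs the likelihood can be misleading. Theorem 3.2 concerns the likelihood as a measure of accuracy, and it does not say that the global maximizer must then predict badly.

The results have several limits. The error is controlled outside a fraction $\delta$ of the cube, not in mean square. The constant $K$ from the proof is far too large to justify a multiplier such as 10. Independence of the design points is used, so Latin hypercube designs are not covered, and (2.2) excludes the Gaussian correlation. It would be interesting to know whether $\log p$ can be removed from (3.2), and whether $n^\varepsilon$ can be replaced by a power of $\log n$.

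## References

[1] Adcock, B., Brugiapaglia, S. and Webster, C. G. (2022). *Sparse Polynomial Approximation of High-Dimensional Functions*. SIAM.

[2] Addy, E. J., Latz, J. and Teckentrup, A. L. (2026). Lengthscale-informed sparse grids for kernel methods in high dimensions. *Numer. Math.* arXiv:2506.07797.

[3] Bartlett, P. L. and Mendelson, S. (2002). Rademacher and Gaussian complexities: risk bounds and structural results. *J. Mach. Learn. Res.* **3** 463–482.

[4] Berger, J. O., De Oliveira, V. and Sansó, B. (2001). Objective Bayesian analysis of spatially correlated data. *J. Amer. Statist. Assoc.* **96** 1361–1374.

[5] Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.

[6] Cai, J. (2026). Sparsity by default: the theory and practice of ARD in Gaussian process regression for variable selection. arXiv:2609.33550.

[7] Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8** 233–248.

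[8] Castillo, I. and Randrianarisoa, T. (2024). Deep horseshoe Gaussian processes. arXiv:2403.01737.

[9] Gu, M., Wang, X. and Berger, J. O. (2018). Robust Gaussian stochastic process emulation. *Ann. Statist.* **46** 3038–3066.

[10] Karvonen, T. and Oates, C. J. (2023). Maximum likelihood estimation in Gaussian process regression is ill-posed. *J. Mach. Learn. Res.* **24**.

[11] Karvonen, T., Wynne, G., Tronarp, F., Oates, C. J. and Särkkä, S. (2020). Maximum likelihood estimation and uncertainty quantification for Gaussian process approximation of deterministic functions. *SIAM/ASA J. Uncertain. Quantif.* **8** 926–958.

[12] Koehler, F., Zhou, L., Sutherland, D. J. and Srebro, N. (2021). Uniform convergence of interpolators: Gaussian width, norm bounds and benign overfitting. *NeurIPS* **34**.

[13] Krieg, D. and Ullrich, M. (2021). Function values are enough for $L_2$-approximation. *Found. Comput. Math.* **21** 1141–1151.

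[14] Loeppky, J. L., Sacks, J. and Welch, W. J. (2009). Choosing the sample size of a computer experiment: a practical guide. *Technometrics* **51** 366–376.

[15] Loh, W.-L. (2005). Fixed-domain asymptotics for a subclass of Matérn-type Gaussian random fields. *Ann. Statist.* **33** 2344–2394.

[16] Mallat, S. and Zhang, Z. (1993). Matching pursuits with time-frequency dictionaries. *IEEE Trans. Signal Process.* **41** 3397–3415.

[17] Mossel, E., Oleszkiewicz, K. and Sen, A. (2013). On reverse hypercontractivity. *Geom. Funct. Anal.* **23** 1062–1097.

[18] Muré, J. (2021). Propriety of the reference posterior distribution in Gaussian process modeling. *Ann. Statist.* **49** 2356–2377.

[19] Ober, S. W., Rasmussen, C. E. and van der Wilk, M. (2021). The promises and pitfalls of deep kernel learning. *Proc. UAI* **37**.

[20] Paulo, R. (2005). Default priors for Gaussian processes. *Ann. Statist.* **33** 556–582.

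[21] Pramanick, S. and Karvonen, T. (2026). Lengthscale estimation for the Gaussian kernel and deterministic response functions. arXiv:2611.13930.

[22] Qaqish, A., Banerjee, S. and Li, D. (2026). Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes with an RBF kernel. arXiv:2610.10080.

[23] Seeger, M. (2002). PAC-Bayesian generalisation error bounds for Gaussian process classification. *J. Mach. Learn. Res.* **3** 233–269.

[24] Sloan, I. H. and Woźniakowski, H. (1998). When are quasi-Monte Carlo algorithms efficient for high dimensional integrals? *J. Complexity* **14** 1–33.

[25] Srinivas, N., Krause, A., Kakade, S. M. and Seeger, M. (2012). Information-theoretic regret bounds for Gaussian process optimization in the bandit setting. *IEEE Trans. Inform. Theory* **58** 3250–3265.

[26] Teckentrup, A. L. (2020). Convergence of Gaussian process regression with estimated hyper-parameters and applications in Bayesian inverse problems. *SIAM/ASA J. Uncertain. Quantif.* **8** 1310–1337.

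[27] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

[28] Wynne, G., Briol, F.-X. and Girolami, M. (2021). Convergence guarantees for Gaussian process means with misspecified likelihoods and smoothness. *J. Mach. Learn. Res.* **22**.

[29] Yang, Y. and Tokdar, S. T. (2015). Minimax-optimal nonparametric regression in high dimensions. *Ann. Statist.* **43** 652–674.

[30] Ying, Z. (1993). Maximum likelihood estimation of parameters under a spatial sampling scheme. *Ann. Statist.* **21** 1567–1590.

[31] Zolotarev, V. M. (1986). *One-Dimensional Stable Distributions*. Amer. Math. Soc.

# SUPPLEMENTARY MATERIALS

Constants $C$ depend only on $c$ and $A$ (or $A'$), unless a subscript shows otherwise. They never depend on $p$, $\beta$ or $f$. By taking $K$ large in (3.2), we may assume that $n$ is large and that $(p\log n)/n$ is small.

We include the nugget from the start. Put $\tilde k_x=k_x\oplus\sqrt\eta\,e_x$, where the vectors $e_x$ are orthonormal, and define $\mathcal A_j$ and $v_j$ with $\tilde k$ in place of $k$. Then (3.1) still holds. Off the design, $v_j(x)=\eta+\operatorname{dist}^2(k_x,\mathcal A_j)$.

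## S1. Preliminaries

For one input with inverse range $b>0$, let $\mathcal K_b$ be the integral operator on $L^2[0,1]$. Its eigenvalues $\lambda_0\ge\lambda_1\ge\cdots$ sum to one. Let $\mathsf E$ be the projection on constants, and write $\tau=\tau(b)$. Define
$$u_{b,\lambda}(x)=\sup\{h(x)^2:\|h\|_b^2+\lambda^{-1}\|h\|_{L^2[0,1]}^2\le1\}.$$

**Lemma S1.1.**

(i) *We have $1-2\tau\le\lambda_0\le1-\tau/C$ and $\mathcal K_b\preceq\mathsf E+C\tau(I-\mathsf E)$.*

(ii) *Let $b\le1$. The kernel $c_b-C^{-1}b^{2\nu}c_1$ is positive semidefinite. Each $h$ in the unit ball of $H_b$ can be written, linearly in $h$, as $\sum_{0\le j\le\nu}a_jx^j+\rho(x)$, where*
$$|a_0|\le1,\qquad a_j^2\le C\min\{\tau,b^{2j}\log(e/b)\}\ \ (j\ge1),\qquad\|\rho\|_{H^s[0,1]}\le Cb^\nu.$$
*Moreover $C^{-1}b^{2\nu}j^{-2s}\le\lambda_j\le C\tau j^{-2s}$ for $j\ge1$.*

(iii) *For all $b,\lambda>0$ and $x,x'\in[0,1]$, we have $u_{b,\lambda}(x)\le Cu_{b,\lambda}(x')$. For $b\ge b_0>0$, we have $u_{b,\lambda}\asymp\min\{1,(\lambda b)^{\nu/s}\}$, with constants depending on $b_0$.*

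*Proof.* (i) The operator $\Delta=\mathsf E-\mathcal K_b$ has kernel $\int\{1-\cos(b\omega(x-x'))\}\varphi(\omega)d\omega\in[0,2\tau]$. Also
$$\langle1,\Delta1\rangle=\int\{1-\operatorname{sinc}^2(b\omega/2)\}\varphi(\omega)\,d\omega\ge\tau/C.$$
Hence $\lambda_0\ge1-2\tau$, and $\lambda_0^2\le\iint c_b^2\le\iint c_b\le1-\tau/C$. For $w=a+w_0$ with $a$ constant and $\mathsf Ew_0=0$,
$$\langle w,\mathcal K_bw\rangle\le a^2-\tau a^2/C+4\tau|a|\|w_0\|+2\tau\|w_0\|^2\le a^2+C'\tau\|w_0\|^2.$$

(ii) The spectral density of $c_b$ is of order $b^{2\nu}(b^2+\omega^2)^{-s}$, which gives the first claim. Write $h(x)=\int e^{ib\omega x}a(\omega)\varphi(\omega)^{1/2}d\omega$ with $\|a\|_2\le1$. The part with $|b\omega|>1$ has $H^s(\mathbb R)$ norm at most $Cb^\nu$.

The squared $j$th derivative of the other part is bounded by $\int_{|b\omega|\le1}|b\omega|^{2j}\varphi$. This integral is at most $1$ for $j=0$ and at most $\tau$ for $j\ge1$. It is at most $Cb^{2j}\log(e/b)$ for $j\le\nu$ and at most $Cb^{2\nu}$ for $j>\nu$. Taking the Taylor polynomial of degree $\lfloor\nu\rfloor$ gives the decomposition. The eigenvalue bounds follow because $b^{2\nu}\le C\tau$ and the embedding $H^s[0,1]\to L^2$ has singular values of order $j^{-s}$.

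(iii) By (2.2), $u_{b,\lambda}(x)$ is comparable to the supremum of $g(bx)^2$ over functions with
$$\|g\|_{H^s(\mathbb R)}^2+(\lambda b)^{-1}\|g\|_{L^2[0,b]}^2\le1.$$
By symmetry assume $x\le1/2$. Put $g_1(t)=g(bx+t/2)$ for $t\ge0$. Extend it to $t<0$ by the Hestenes reflection $g_1(t)=\sum_{j\le\lceil s\rceil+1}d_jg_1(-t/j)$, with the $d_j$ chosen to match derivatives at zero. Then
$$g_1(0)=g(bx),\qquad\|g_1\|_{H^s}\le C\|g\|_{H^s},\qquad\|g_1\|_{L^2[-b,b]}\le C\|g\|_{L^2[0,b]}.$$
Translating $g_1$ by $bx'$ proves the first claim.

A bump of width $\min\{1,(\lambda b)^{1/(2s)}\}$ gives the lower bound in the second claim. The upper bound follows from $u_{b,\lambda}\le1$ and the interpolation inequality $g(bx)^2\le C_{b_0}\|g\|_{H^s}^{1/s}\|g\|_{L^2(I)}^{2-1/s}$, where $I\subset[0,b]$ is an interval of length $b_0$ containing $bx$. □

Let $\Omega_0$ be the event that $|x_{il}-x_{jl}|\ge n^{-5}$ for all $l$ and all $i\ne j$. Since $p\le n$, its probability is at least $1-n^{-2}$. Put $\tilde\Theta_0=\tilde\Theta\cap[0,n^6]^{p+1}$.

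**Lemma S1.2.** *There are integers $A_1,A_2$, depending only on $A$ and $c$, such that the following hold on $\Omega_0$ for $\zeta,\zeta'\in\tilde\Theta_0$.*

(i) *The eigenvalues of $\tilde{\mathbf R}$ and the numbers $v_j(x_{j+1})$ lie in $[n^{-A_1},n^{A_1}]$. Also $v_j\le n^{A_1}$ everywhere.*

(ii) *If $\|\zeta-\zeta'\|_\infty\le n^{-A_2}$, then $\mathcal E(\zeta')\le2\mathcal E(\zeta)$ and $\sup_x|\hat y_\zeta-\hat y_{\zeta'}|\le\mathcal E(\zeta)$.*

*Proof.* The upper bounds in (i) are clear, and so is the lower eigenvalue bound when $\eta\ge n^{-A}$. Otherwise some $\beta_l\ge n^{-A}$, and the points $\beta_lx_{il}$ are $n^{-A-5}$ apart. Any vector $\mathbf a$ is interpolated at these points by disjoint bumps of total $H^s$ norm at most $n^C|\mathbf a|$. So the correlation matrix $\mathbf R_l$ of the $l$th input has $\lambda_{\min}(\mathbf R_l)\ge n^{-C}$. The Schur product theorem gives $\lambda_{\min}(\tilde{\mathbf R})\ge\lambda_{\min}(\mathbf R_l)$, and $v_j(x_{j+1})\ge\lambda_{\min}(\tilde{\mathbf R})$.

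For (ii), $c$ is Hölder continuous. For large $A_2$, the entries of $\tilde{\mathbf R}$ and $\mathbf r(x)$ therefore change by less than any prescribed negative power of $n$. By (i), the same holds for the kriging weights and for the relative change in each quadratic form in $\tilde{\mathbf R}$. It remains to note that the weights sum to one and that $\mathcal E\ge n^{-C}|\mathbf y-\bar y\mathbf 1|$. □

## S2. Proof of Lemma 3.2

Let $F$ be a square integrable Hilbert-valued function on a set $G$, and let $\Sigma=\int_GF\otimes F\,d\mu$ have eigenvalues $\sigma_j$. By the Ky Fan principle,
$$U(F,G,\lambda):=\sum_j\min(\sigma_j,\lambda)=\min_V\Big\{\lambda\dim V+\int_G\operatorname{dist}^2(F,V)\,d\mu\Big\},\tag{S1}$$
where $V$ runs over linear subspaces. We omit $F$ when $F(x)=k_x$, and omit $G$ when it is the whole cube. Three facts are needed.

**Fact 1.** $U$ is monotone and subadditive in $G$. It does not increase when a contraction of the Hilbert space, or an orthogonal projection of $L^2(G)$, is applied to $F$. For mutually orthogonal projections $Q_i$ of $L^2(G)$, we have $U(\sum_iQ_iF,G,\lambda)\le\sum_iU(Q_iF,G,\lambda)$. All of this follows from (S1).

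**Fact 2.** For a tensor product on a product set, $U(F\otimes F',G\times G',\lambda)=\sum_j\sigma'_jU(F,G,\lambda/\sigma'_j)$.

**Fact 3.** Let $u(x)=\lambda\langle F(x),(\Sigma+\lambda)^{-1}F(x)\rangle$. Then
$$\tfrac12U(F,G,\lambda)\le\int_Gu\,d\mu,\qquad\int_Xu\,d\mu\le U(F,X,\lambda)\quad(X\subset G).$$
The first inequality holds because $\int_Gu=\sum_j\lambda\sigma_j/(\lambda+\sigma_j)$. For the second, let $T=\lambda^{1/2}(\Sigma+\lambda)^{-1/2}$, which is a contraction. The eigenvalues of $TF$ on $X$ are at most $\lambda$, so $\int_Xu=U(TF,X,\lambda)\le U(F,X,\lambda)$. For one input and $G=[0,1]$, $u$ is the function $u_{b,\lambda}$.

**Setup.** Discard the inputs with $\beta_l=0$. If none remain, or if $t\ge n^{-\varepsilon}$, the lemma is trivial. In the latter case choose a line $V$ with $0\in\mathcal A+V$. So assume $t<n^{-\varepsilon}$, and put
$$\lambda=t/n,\qquad\varepsilon_1=\varepsilon/(6s+2),\qquad X=\{x:\operatorname{dist}^2(k_x,\mathcal A)\le t\}.$$
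Taking the span of $\mathcal A$ in (S1) gives $U(X,\lambda)\le2t$.

The largest eigenvalue of the kernel exceeds $\lambda$, since otherwise $U(X,\lambda)=\mu(X)\ge\delta>2t$. With $\tau_l=\tau(\beta_l)$, Lemma S1.1(i) therefore gives
$$\sum_l\tau_l\le C\log n.\tag{S2}$$

Fix a small constant $\tau_*\le\min\{1/8,\tau(1)\}$, to be chosen in terms of $\varepsilon,\delta,A'$ and $c$. Call input $l$ *weak* if $\tau_l\le\tau_*$, and *strong* otherwise. Relabel so that $\beta_1$ is the largest inverse range. Write $x=(x',z)$, where $x'\in[0,1]^m$ collects the strong inputs other than the first. By (S2), $m\le C\tau_*^{-1}\log n$.

**Step 1: filling in the weak inputs.** Let $X'$ be the set of $x'$ whose fibre in $X$ has measure at least $\delta/2$. Then $\mu(X')\ge\delta/2$. Put $G=X'\times[0,1]^{p-m}$. We show that
$$U(G,\lambda)\le n^{\varepsilon_1}t.\tag{S3}$$

Let $u$ be the function in Fact 3 for this $G$, and fix $x'\in X'$. The operator $\Sigma$ is a tensor product of one factor for $x'$ and one for each $z_l$. Consider the spectral measure of each factor at the corresponding unit vector $k_{x'}$ or $k_{z_l}$. Let $Y'$ and the $Y_l$ be independent random variables in $[0,1]$ with these laws. Let $Y$ be their product, and let $Y^{(l)}$ be the product without $Y_l$. Then
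$$u=\mathbb E\frac{\lambda}{\lambda+Y}\ \ge\ u^{(l)}:=\mathbb E\frac{\lambda}{\lambda+Y^{(l)}},$$
and $u^{(l)}$ does not depend on $z_l$.

Conditioning on $Y^{(l)}$ shows that $u$, as a function of $z_l$, is a mixture of the functions $u_{\beta_l,\lambda'}$ with $0<\lambda'\le\infty$. By Lemma S1.1(iii), $Z=\log u$ therefore satisfies
$$Z-\inf_{z_l}Z\le\min\{C,\log(u/u^{(l)})\}\le C'(1-u^{(l)}/u).$$
Under the law tilted by $\lambda/(\lambda+Y)$, the quantity $1-u^{(l)}/u$ is the mean of
$$d_l=1-\frac{\lambda+Y}{\lambda+Y^{(l)}}\le\min\{1-Y_l,\ Y^{(l)}/\lambda\}.$$

We bound $\sum_ld_l^2$ pointwise. The first input contributes at most one. For a weak input, Lemma S1.1(i) shows that either $Y_l\ge1-2\tau_l$ or $Y_l\le2\tau_*$. Inputs of the first kind contribute at most $4\tau_*\sum_l\tau_l$. If there are $j$ inputs of the second kind, they contribute at most
$$j\min\{1,(2\tau_*)^{j-1}/\lambda\}\le2+\frac{\log(1/\lambda)}{\log(1/(2\tau_*))}.$$
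By Jensen's inequality and (S2),
$$\sum_l\big(Z-\inf_{z_l}Z\big)^2\le D_0:=C\Big\{1+\tau_*\log n+\frac{\log n}{\log(1/(2\tau_*))}\Big\}.$$

For a function of independent variables satisfying this bound, [5, Theorem 6.7] gives $\mu\{Z-\int Z\,dz>y\}\le e^{-y^2/(2D_0)}$. We may take $D_0\ge4$. Integrating the tail then gives $\log\bar u\le\int Z\,dz+D_0$, where $\bar u=\int u\,dz$. Since $\int\log_+(u/\bar u)\,dz\le1$, it follows that $\int\log_+(\bar u/u)\,dz\le D_0+1$.

By Markov's inequality, $u\ge\bar u\,e^{-4(D_0+1)/\delta}$ outside a set of $z$ of measure $\delta/4$. Integrate over the fibre of $X$ and then over $X'$. Fact 3 gives
$$2t\ge\int_{X\cap G}u\,d\mu\ge\frac\delta8\,e^{-4(D_0+1)/\delta}\,U(G,\lambda).$$
This proves (S3) if $\tau_*$ is small and $n$ is large.

**Step 2: translating the strong inputs.** We claim that $n^{o(1)}$ translates of $X'$ cover a set $X''\subset[0,1]^m$ of measure at least $1-\delta/2$. This is in the spirit of reverse hypercontractivity ([17]), and we prove it directly. Assume $m\ge1$ and put $h=m^{-1/2}$. Define
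$$\Psi=\prod_{l\le m}(I+h\mathsf E_l)1_{X'},$$
where $\mathsf E_l$ averages over the $l$th coordinate of $x'$.

We have $\Psi\ge(h/2)\mathsf E_l\Psi$, and $\log^2y\le y$ for $y\ge1$. So the conditional variance of $\log\Psi$ in each coordinate is at most $\log^2(2/h)+1$. The Efron–Stein inequality gives $\operatorname{Var}(\log\Psi)\le Cm\log^2(2m)$. Since $\Psi\ge1$ on $X'$, Chebyshev's inequality gives
$$\log\Psi\ge-C_\delta\sqrt m\log(2m)$$
outside a set of measure $\delta/4$.

Let $\Delta$ have independent coordinates, each equal to zero with probability $1/(1+2h)$ and otherwise uniform on $[-1,1]$. Then $P(x'+\Delta\in X')=\Psi(x')/(1+2h)^m$. Hence $\exp\{C'_\delta\sqrt m\log(2m)\}$ independent translates $X'-\Delta$ leave an expected measure of at most $\delta/2$ uncovered. This proves the claim, because $m=O(\log n)$.

Put $G'=X''\times[0,1]^{p-m}$. Stationarity, Fact 1 and (S3) give
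$$U(G',\lambda)\le n^{2\varepsilon_1}t.\tag{S4}$$

It remains to reduce the dimension of the subspace in (S1) to $n/\log^2n$. Put $M=n^{6s\varepsilon_1}$, so that $M^{\nu/s}=Mn^{-3\varepsilon_1}$.

**Step 3: the first input is strong.** By Lemma S1.1(iii) and Fact 3, the first input alone satisfies $U(M\lambda')\le C_{\tau_*}M^{\nu/s}U(\lambda')$ for all $\lambda'>0$. Fact 2 transfers this inequality to $G'$. By (S4),
$$U(G',M\lambda)\le C_{\tau_*}Mn^{-\varepsilon_1}t.$$
The minimizer $V$ in (S1) thus has dimension $O(n^{1-\varepsilon_1})$. By Markov's inequality, $\operatorname{dist}^2(k_x,V)\le Mt$ on $G'$ except for a set of measure $o(1)$. Add one vector of $\mathcal A$ to $V$, so that $V\subset\mathcal A+V$. This finishes the case.

**Step 4: all inputs are weak.** Now $G$ is the cube. The argument of Step 3 is unavailable, because the spectrum can have large gaps created by polynomials. We treat the polynomials separately.

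Let $\Pi_l$ project on polynomials of degree at most $\nu$ in $x_l$, and put $\Pi=\prod_l\Pi_l$. Let $Q$ project on the ANOVA components that involve more than $D$ inputs. These projections commute. Write $k=F_1+F_2+F_3$ with
$$F_1=(I-\Pi)k,\qquad F_2=\Pi Qk,\qquad F_3=\Pi(I-Q)k.$$

Tensorizing Lemma S1.1(i) shows that the eigenvalues of $Qk$ are at most $(C\tau_*)^D$. Choose $D=\lceil\log(1/\lambda)/\log(1/(C\tau_*))\rceil$, so that they are at most $\lambda$. Then
$$\int\|F_2\|^2\le\int\|Qk\|^2=U(Qk,\lambda)\le n^{\varepsilon_1}t.$$

By Lemma S1.1(ii), the $j$th eigenvalue of $(I-\Pi_l)k_{x_l}$ is at most $Ce_j$, where $e_j=\beta_l^{2\nu}j^{-2s}\le C\lambda_j(\beta_l)$ for $j\ge1$. Also $\sum_j\min(e_j,M\lambda')\le CM^{\nu/s}\sum_j\min(e_j,\lambda')$ for all $\lambda'$. Now $I-\Pi$ is the sum of the mutually orthogonal projections $\Pi_1\cdots\Pi_{l-1}(I-\Pi_l)$. Facts 1 and 2 give
$$U(F_1,M\lambda)\le CM^{\nu/s}\sum_J|J|_0\min(\lambda_J,\lambda).$$
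Here $\lambda_J=\prod_l\lambda_{J_l}(\beta_l)$, and $|J|_0$ counts the nonzero entries of the multi-index $J$.

Under the probabilities $\lambda_J$, the count $|J|_0$ is a sum of independent Bernoulli variables with mean at most $2\sum_l\tau_l\le C\log n$. By Chernoff's bound, the terms with $|J|_0>C'\log n$ contribute at most $t$ for a suitable $C'$. The other terms contribute at most $C'(\log n)U(\lambda)$. Hence $U(F_1,M\lambda)\le CMn^{-\varepsilon_1}t$. As in Step 3, there is $V$ of dimension $O(n^{1-\varepsilon_1})$ such that
$$\operatorname{dist}^2(F_1+F_2,V)\le Mt\quad\text{outside a set of measure }\delta/2.\tag{S5}$$

The function $P(x)=\operatorname{dist}^2(F_3(x),\mathcal A+V)$ is a polynomial of degree at most $d=\lceil2\nu D\rceil$. By (S5), $P\le4Mt$ on a subset of $X$ of measure at least $\delta/2$. The Carbery–Wright inequality ([7]) states that every polynomial of degree at most $d$ on the unit cube, in any dimension, satisfies
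$$\mu\{|P|\le y\}\int|P|^{1/d}d\mu\le C_0\,y^{1/d}\qquad(y>0),$$
with an absolute constant $C_0$. By Markov's inequality, $P\le(4C_0/\delta^2)^d\,4Mt$ outside a set of measure $\delta/2$. For small $\tau_*$, the factor $(4C_0/\delta^2)^d$ is at most $n^{\varepsilon_1}$. Together with (S5), this gives
$$\operatorname{dist}^2(k_x,\mathcal A+V)\le9n^{\varepsilon_1}Mt\le n^\varepsilon t$$
outside a set of measure $\delta$. □

## S3. Proofs for Section 3.2 and Theorem 4.1

**Proof of Lemma 3.1, allowing a nugget.** Off the design, $\hat y(x)=\hat\theta+\langle\hat g,\tilde k_x\rangle$ with $\|\hat g\|=S$. The right side equals $f$ at every design point.

Condition on the first $m$ runs, let $\hat y^{(m)}$ be their predictor, and put $N=n-m$. Let $\psi_x$ be the unit vector pointing from the nearest point of $\mathcal A_m$ to $\tilde k_x$, and put $F=(f-\hat y^{(m)})/\sqrt{v_m}$. The nearest point is the combination of $\tilde k_{x_1},\dots,\tilde k_{x_m}$ with the kriging weights, which sum to one. Hence, almost everywhere,
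$$(f-\hat y)/\sqrt{v_m}=F(x)-\langle\hat g,\psi_x\rangle,$$
and the right side vanishes at the last $N$ design points.

Let $\ell(y)=\min(1,|y|\sqrt N/z)$, and consider the class of functions
$$\ell(aF(x)-\langle g,\psi_x\rangle),\qquad a\ge0,\ \|g\|\le1.$$
Suprema over this class are measurable, because $g$ enters only through its component in $H_\beta$ and finitely many other coordinates. If the vector $(aF(x_i))_i$ is replaced by any fixed vector, the contraction inequality bounds the Rademacher average by $1/z$.

Clipping $aF$ at $\pm(1+z/\sqrt N)$ does not change $\ell$. Rounding it toward zero to a multiple of $zN^{-3/2}$ changes $\ell$ by at most $1/N$. Each coordinate is monotone in $a$, so the rounded vector takes at most $2N^3+1$ values. The Rademacher average of the whole class is therefore at most $1/z+C\sqrt{(\log n)/N}$.

By symmetrization and the bounded differences inequality, the following holds with probability at least $1-e^{-u}$. Every member of the class that vanishes on the sample has integral at most $2/z+C\sqrt{(u+\log n)/N}$. Take $a=1/S$ and $g=\hat g/S$. If $S=0$, take $g=0$ and let $a\to\infty$. □

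**Proof of Theorems 3.1 and 4.1.** Theorem 3.1 is the case $\eta=0$. Since $\operatorname{err}_\delta$ decreases in $\delta$, it suffices to prove, for all small $\varepsilon$ and $\delta$, that
$$\operatorname{err}_{5\delta}(\zeta)^2\le C_\delta\,n^{\varepsilon+9A_1\delta}\,\mathcal E(\zeta)^2\qquad(\zeta\in\tilde\Theta).\tag{S6}$$
In Steps 1 to 3 we fix $\zeta\in\tilde\Theta_0$. Put $N=\lfloor\delta n\rfloor$, $m_0=n-2N$ and $m=n-N$.

*Step 1: a lower bound on the determinant.* Let $t$ be the smallest number $2^in^{-A_1}$, with $i\ge0$, such that $\mu\{v_{m_0}\le t\}\ge\delta$. Then $t\le2n^{A_1}$, so there are $O(\log n)$ possible levels.

For each level $t'$, count the indices $j$ with both $\mu\{v_j\le t'\}<\delta$ and $v_j(x_{j+1})\le t'$. By Azuma's inequality, this count is at most $2\delta n$ except with probability $e^{-\delta^2n/2}$.

If $i\ge1$, then $\mu\{v_j\le t/2\}<\delta$ for all $j\le m_0$, since $v_j$ decreases in $j$. So all but $4\delta n$ of the factors in (3.1) exceed $t/2$. On $\Omega_0$, every factor is at least $n^{-A_1}\ge(t/2)n^{-2A_1}$. Therefore
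$$\mathcal E^2\ge\frac{S^2}{n}\cdot\frac t2\,n^{-9A_1\delta}.\tag{S7}$$
If $i=0$, then (S7) follows directly from Lemma S1.2.

*Step 2: an upper bound on the kriging variance.* Condition on the first $m_0$ runs. We have $\eta\le t$, and Lemma 3.2 applies to $\mathcal A_{m_0}$. It gives a subspace $V$ of dimension at most $r=\lfloor n/\log^2n\rfloor$ and a set $G$ with $\mu(G)\ge1-\delta$, such that
$$\operatorname{dist}^2(\tilde k_x,\mathcal A_{m_0}+V)\le T:=4n^\varepsilon t\qquad(x\in G).$$

We show that the next $N$ runs do the work of $V$, by a determinant argument familiar from Gaussian process bandits ([25]). Call $j\in(m_0,m]$ *bad* if $x_j\in G$ and $v_{j-1}(x_j)>4T$. Let $B$ be the number of bad indices, and suppose $B\ge2r$.

Consider the Gram matrix of the orthogonal residuals of the $\tilde k_{x_j}$ from $\mathcal A_{m_0}$, for bad $j$. Its determinant is at least $(4T)^B$. Its top $r$ eigenvalues are at most $n^{A_1+1}$. The others sum to at most $BT$, because each residual is within $\sqrt T$ of one subspace of dimension at most $r$. Thus
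$$(4T)^B\le n^{(A_1+1)r}(2T)^{B-r}.$$
In all cases, then, $B\le Cr\log n<\delta N/2$.

If $\mu\{x\in G:v_m(x)>4T\}>\delta$, then each of the $N$ indices had conditional probability more than $\delta$ of being bad. Since $B<\delta N/2$, Azuma's inequality bounds the probability of this event by $e^{-\delta^2N/8}$. Outside this event, $\mu\{v_m>4T\}\le2\delta$.

*Step 3: the error at a fixed parameter.* Apply Lemma 3.1 with $z=1/\delta$ and with $u$ a small multiple of $\delta^2N$. With Step 2, it gives $\operatorname{err}_{5\delta}^2\le4TS^2/(\delta^2N)$. By (S7), (S6) holds on $\Omega_0$ outside an event of probability $C(\log n)e^{-\delta^3n/C}$.

*Step 4: uniformity.* The grid of mesh $n^{-A_2}$ in $\tilde\Theta_0$ has at most $e^{Cp\log n}$ points. For large $K$, (S6) therefore holds at all of them on $\Omega_0$, outside an event of probability $n^{-2}$. Rounding up to the grid and using Lemma S1.2(ii) extends (S6) to $\tilde\Theta_0$.

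*Step 5: nearly diagonal matrices.* Suppose $\eta>n^6$ or some $\beta_l>n^6$. Divide the covariance by $1+\eta$, which changes neither $\hat y$ nor $\mathcal E$. On $\Omega_0$ the off-diagonal entries of $\tilde{\mathbf R}$ are now at most $n^{-3}$. The same bound holds for the entries of $\mathbf r(x)$, outside a set of measure $2n^{-4}$.

The eigenvalues of $\tilde{\mathbf R}$ thus lie in $[1/2,2]$. Hence $\mathcal E^2\ge S^2/(2n)$, and $|\hat y-\hat\theta|\le\mathcal E$ outside that set. Also $\sum_i(y_i-\hat\theta)^2\le2S^2\le4n\mathcal E^2$, so at most $\delta n$ outputs lie outside $\hat\theta\pm2\mathcal E/\sqrt\delta$.

By the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical and true laws of $f$ differ by at most $\delta$ on all intervals, except with probability $2e^{-\delta^2n/2}$. This gives (S6) for all remaining $\zeta$. The exceptional probabilities sum to less than $1/n$. □

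**Proof of Theorem 3.2.** Put $\kappa=a/50$ and $h^2=4\kappa\log n$. The centered design columns $\mathbf z_l=(x_{il}-1/2)_{i\le n}$, $l\ge2$, are independent of $\mathbf y$. Form $\lceil n/2\rceil$ batches of $\lfloor n^a\rfloor$ columns each. Collect $P=\lfloor n^{1+a}/3\rfloor$ further columns in a matrix $\mathbf Z_0$.

We approximate $\mathbf y$ by matching pursuit ([16]), starting from the residual $\mathbf e=\mathbf y$. At each step, take the first column $\mathbf z$ of a fresh batch with $\langle\mathbf z,\mathbf e\rangle\ge h|\mathbf e|$, and subtract $(h|\mathbf e|/n)\mathbf z$ from $\mathbf e$. Stop if no such column exists or if $|\mathbf e|^2\le n^{1-2\kappa}$. Each step multiplies $|\mathbf e|^2$ by at most $1-h^2/n$, so $\lceil n/2\rceil$ successful steps are enough.

The residual stays spread out. A chosen column is uniform on a cube, conditioned to lie in a half-space with normal $\mathbf e$. Hence $e_i\,\mathbb E(z_i\mid\text{past})\ge0$. The step size is at most $h/\sqrt n$, so each step multiplies $\mathbb E\cosh(e_i/h)$ by at most $1+1/n$. With probability tending to one, $\|\mathbf e\|_\infty\le4h\log n$ throughout.

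Before stopping we then have $\|\mathbf e\|_\infty/|\mathbf e|\le n^{-1/3}$. By the Berry–Esseen theorem, a fresh column qualifies with probability at least
$$1-\Phi(\sqrt{12}\,h)-Cn^{-1/3}\ge n^{-25\kappa}=n^{-a/2}.$$
So, with probability tending to one, no batch fails. We obtain
$$\mathbf y=\mathbf Z\boldsymbol\gamma+\mathbf e,\qquad|\boldsymbol\gamma|^2\le h^2,\qquad|\mathbf e|^2\le\eta_0:=n^{1-2\kappa},$$
where $\mathbf Z$ has at most $\lceil n/2\rceil$ columns.

Since $P/n\to\infty$, the eigenvalues of $\mathbf Z_0\mathbf Z_0^T/P$ lie in $[1/24,1]$ with probability tending to one ([27, Theorem 4.6.1]). Set $\beta_l=n^{-A}$ on the columns of $\mathbf Z_0$. Set $\beta_l=b:=n^{-A}(P/\eta_0)^{1/2}$ on the columns of $\mathbf Z$, and $\beta_l=0$ elsewhere.

Because $\alpha>1$, we have $c(t)=1-c_2t^2+O(t^{2+\kappa'})$ with $c_2,\kappa'>0$. For $A\ge A_0$ it follows that
$$\mathbf V^T\mathbf R\mathbf V=2c_2b^2\{\mathbf V^T\mathbf M\mathbf V+O(1)\},\qquad\mathbf M=\mathbf Z\mathbf Z^T+\eta_0\mathbf Z_0\mathbf Z_0^T/P,$$
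where the error is in operator norm. Hence $b^2S^2\le C(|\boldsymbol\gamma|^2+|\mathbf e|^2/\eta_0)\le C\log n$.

The matrix $\mathbf M$ has trace at most $n^2$, and all but $\lceil n/2\rceil$ of its eigenvalues are at most $\eta_0$. So $|\mathbf V^T\mathbf M\mathbf V|^{1/(n-1)}\le Cn^{1-\kappa}$. Therefore $\mathcal E^2\le Cn^{-\kappa}\log n\le n^{-2\kappa/3}$. □

## S4. Proofs for Sections 3.3 and 4.2

**Proof of Lemma 3.3, allowing any fixed $\eta\le n\lambda$.** A principal minor of $\mathbf R$ of order $j$ has expectation $j!$ times the $j$th elementary symmetric function of the $\lambda_J$. Expanding in principal minors gives
$$\mathbb E\,|\mathbf I+\mathbf R/(n\lambda)|\le\prod_J(1+\lambda_J/\lambda)\le e^n.$$
So $|\tilde{\mathbf R}|\le(e^2n\lambda)^n$ with probability at least $1-e^{-n}$. On $\Omega_0$ we have $\mathbf 1^T\tilde{\mathbf R}^{-1}\mathbf 1\le n^{A_1+1}$. The geometric mean in (3.1) is then at most $Cn\lambda$. □

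**Proof of Lemma 3.4, allowing a nugget.** In the lower bound the nugget is taken in $[n^{-A'},1]$. For the model without a nugget, set $\eta=a_{p+1}=0$ below.

By (2.2), $-C\tilde{\mathbf R}\preceq\partial\tilde{\mathbf R}/\partial\xi_l\preceq C\tilde{\mathbf R}$. So $\operatorname{tr}\mathbf W_l^2\le Cn$, and Hadamard's inequality gives the upper bound.

Let $\mathbf I^*$ be the matrix in (2.3), and put $\mathbf R_a=a_0\tilde{\mathbf R}+\sum_{l\ge1}a_l\,\partial\tilde{\mathbf R}/\partial\xi_l$. For $i\le n/2$, let $\mathbf u_i\in\mathbf 1^\perp$ be the normalized difference of the coordinate vectors $2i-1$ and $2i$. Then
$$a^T\mathbf I^*a\ge(2n)^{-2}\|\mathbf V^T\mathbf R_a\mathbf V\|_F^2\ge(2n)^{-2}\sum_i(\mathbf u_i^T\mathbf R_a\mathbf u_i)^2.\tag{S8}$$
The linear forms $a\mapsto\mathbf u_i^T\mathbf R_a\mathbf u_i$ are independent and identically distributed.

Let $d_l$ be the coordinate distances within one pair of design points. Put $\varrho=\prod_lc(\beta_ld_l)$ and $\chi(t)=-tc'(t)/c(t)$. The corresponding form equals $\varrho F_a$, where
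$$F_a=a_*/\varrho-a_0+\sum_{l=1}^pa_l\chi(\beta_ld_l),\qquad a_*=a_0(1+\eta)+a_{p+1}\eta.$$
We have $\varrho\ge\exp(-C\sum_l\tau_l)\ge n^{-C}$. On $(0,1]$, $\chi(t)\asymp t^{\min(2,2\nu)}$, with an extra factor $\log(e/t)$ if $\nu=1$. So there are a constant $d_*\in(0,1/4]$ depending only on $c$, and a number $\epsilon=n^{-C}$, with these properties:

- $1/\varrho\le1/\epsilon$ and $\sum_l\chi(\beta_ld_l)\le1/\epsilon$;
- both $\chi(\beta_ld)$ and $1/c(\beta_ld)$ increase by at least $\epsilon$ when $d$ moves from $[0,d_*]$ to $[1/2,1]$;
- for every unit vector $a$, one of $|a_*|,|a_0|,\dots,|a_p|$ is at least $\epsilon$.

Fix a unit vector $a$, and take differences of $F_a$ across the two ranges of $d$ just described. There are three cases.

1. If $|a_*|\ge\epsilon^6$, the mixed difference in $d_1$ and $d_2$ has modulus at least $\epsilon^8$.
2. If $|a_*|<\epsilon^6$ and $|a_l|\ge\epsilon^3$ for some $1\le l\le p$, the difference in $d_l$ has modulus at least $\epsilon^4-\epsilon^5$.
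3. Otherwise $|a_0|\ge\epsilon$, and $|F_a|\ge\epsilon-\epsilon^5-\epsilon^2$.

Forming the differences with independent copies of the $d_l$ shows that $P(|\varrho F_a|\ge\epsilon^9/4)\ge\pi_0$, where $\pi_0>0$ depends only on $c$.

Now scan the $\lfloor n/2\rfloor$ forms, and keep one whenever its distance from the span of those already kept is at least $\epsilon^9/4$. Until the span is full, each form is kept with conditional probability at least $\pi_0$. As $p/n$ is small, the span becomes full with probability at least $1-n^{-2}$. Then (S8) gives $|\mathbf I^*|\ge n^{-Cp}$. □

**Proof of Theorems 3.3 and 4.2.** Put $\zeta=(\beta,0)$ for the first theorem and $\zeta=(\beta,n\lambda)$ for the second. We first show that $\mathcal E(\hat\zeta)\le C\mathcal E(\zeta)$. For maximum marginal likelihood this is immediate.

On $\Omega_0$, the eigenvalues of $\tilde{\mathbf R}/(1+\eta)$ lie in $[n^{-C},n]$ throughout $\tilde\Theta$. So the profile likelihood raised to the power $-2/n$ is within a constant factor of $n\mathcal E^2$. This settles the MLE.

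For the posterior mode, attainability forces the largest $\lambda_J$ to exceed $1/(2n)$. Otherwise $\mathcal N_\beta(\lambda)\ge\mathcal N_\beta(1/(2n))\ge2n\log2>n$. Lemma S1.1(i) then gives $\sum_l\tau(\beta_l)\le C\log n$.

Raise each estimated coordinate of $\zeta$ to at least $n^{-A_2}$, and call the result $\zeta^\circ$. We may assume that $A_2$ is so large that $p\,\tau(n^{-A_2})\le1$. By Lemma 3.4, $L(\hat\zeta)\ge n^{-Cp}L(\zeta^\circ)$. Since $p\log n\le n$, Lemma S1.2 gives $\mathcal E(\hat\zeta)\le C\mathcal E(\zeta^\circ)\le2C\mathcal E(\zeta)$.

Theorem 4.1, applied with $\varepsilon/3$, and Lemma 3.3 now give
$$\operatorname{err}_\delta(\hat\zeta)\le Cn^{\varepsilon/3}\sqrt\lambda\,S(\zeta).$$
This proves Theorem 3.3. For Theorem 4.2, use
$$S(\zeta)^2\le\|g\|_\beta^2+(n\lambda)^{-1}\sum_i\{f(x_i)-g(x_i)\}^2.$$
By Markov's inequality, the sum is at most $n^{1+\varepsilon}\|f-g\|_{L^2}^2$ with probability at least $1-n^{-\varepsilon}$. □

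For $1/2<r<s$ and $\beta\in[0,1]^p$, Lemma S1.1(ii) and the inequality $\log(1+y)\le2r\,y^{1/(2r)}$ give
$$\mathcal N_\beta(\lambda)\le2r\lambda^{-1/(2r)}\prod_l\big(1+C_r\tau_l^{1/(2r)}\big).\tag{S9}$$
So if $\beta\in\Theta$ and $\sum_l\tau_l^{1/(2r)}$ is bounded, then some $\lambda=O(n^{-2r})$ is attainable.

**Proof of Corollary 3.1.** Assume $\|f\|_{W_w}=1$. By Lemma S1.1(ii), $\|h\|_b^2\le C_1b^{-2\nu}\|h\|_{H^s}^2$ for $b\le1$. Put $\beta_1=1$ and $\beta_l=\min\{1,(C_1w_l)^{1/(2\nu)}\}$ for $l\ge2$. Then $\tau_l\le Cw_l^\kappa$ for $l\ge2$, with $\kappa=\kappa(c)>0$. Let $q'\le\min\{1/2,1/(2s)\}$ be small, and take $q=\kappa q'$. Then $\sum_l\tau_l^{q'}\le C_B$.

Split the identity on the $l$th factor of $W_w$ as $T_{l0}+T_{l1}$, where
$$T_{l0}h=h(0)c(\beta_l\,\cdot)+\{h-h(0)\},\qquad T_{l1}h=h(0)\{1-c(\beta_l\,\cdot)\}.$$
The two terms of $T_{l0}h$ are orthogonal in $H_{\beta_l}$, by the reproducing property at zero. So, as a map into $H_{\beta_l}$, $T_{l0}$ has norm at most one when $\beta_l<1$. Its norm is at most $C$ for the remaining indices, of which there are at most $C_B$. The norm of $T_{l1}$ is at most $C$. At any point $x$, the functionals $h\mapsto T_{l0}h(x)$ and $h\mapsto T_{l1}h(x)$ have norms at most $(1+Cw_l)^{1/2}$ and $2\tau_l$.

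Expanding the tensor product gives $f=\sum_{I\subset\{1,\dots,p\}}f_I$, with
$$\|f_I\|_\beta\le C_BC^{|I|},\qquad\sup|f_I|\le C_B\pi_I,\qquad\pi_I=\prod_{l\in I}2\tau_l.$$
Let $g$ be the sum of the terms with $\pi_I\ge\varpi:=n^{-2A_1-2}$. Then
$$\|g\|_\beta\le C_B\varpi^{-q'}\sum_IC^{|I|}\pi_I^{q'}\le C'_B\varpi^{-q'},\qquad\sup|f-g|\le C_B\varpi^{1/2}\sum_I\pi_I^{1/2}\le C'_B\varpi^{1/2}.$$
On $\Omega_0$, Lemma S1.2(i) gives
$$S(\beta)\le\|g\|_\beta+n^{(A_1+1)/2}\sup|f-g|\le2C'_B\varpi^{-q'}.$$
Choose $q'$ with $\varpi^{-q'}\le n^{\varepsilon/4}$. Apply (S9) with $r>s-\varepsilon/4$, and then Theorem 3.3 with $\varepsilon/4$. □

**Proof of Corollary 3.2.** Take $\beta_l=b=n^{-A}$ for all $l$, and put
$$g(x)=\sum_l\{f_l(x_l)-f_l(0)\}\prod_{j\ne l}c(bx_j).$$
The summands are orthogonal in $H_\beta$, so $\|g\|_\beta\le Cb^{-\nu}$. Also $\sup|f-f(0)-g|\le Cn^2\tau(b)$. On $\Omega_0$, Lemma S1.1(ii) and the bump argument in Lemma S1.2 give $\lambda_{\min}(\mathbf R)\ge b^{2\nu}n^{-C_0}$, with $C_0$ independent of $A$. Hence $S(\beta)\le Cb^{-\nu}$ if $A_0$ is large.

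By the Riesz representation, Lemma S1.1(ii) gives $k_{x_l}=\sum_{j\le\nu}a_jx_l^j+\rho(x_l)$, with vectors $a_j$ obeying the same bounds. Here $\sup\|\rho\|\le Cb^\nu$, and the eigenvalues of $\rho$ are at most $Cb^{2\nu}j^{-2s}$.

Give $a_jx_l^j$ weight $j$ and $\rho$ weight $\nu$, and expand $k_x=\bigotimes_lk_{x_l}$. The terms of total weight at most $\nu$ form a polynomial of degree at most $\nu$, plus $p$ terms that each contain one $\rho$ and otherwise only $a_0$. After moving their means into the polynomial, these $p$ terms lie in mutually orthogonal subspaces of $L^2(\mu)$.

Every other term has weight at least $\nu+\kappa$, for some $\kappa=\kappa(\nu)>0$. Put $b_0=n^{-2/\min(1,\nu)}$. A factor of weight $w>0$ has norm at most $(b/b_0)^w\,Cn^{-2}\log n$. If $A_0$ is large, these other terms therefore have total norm at most
$$(b/b_0)^{\nu+\kappa}(1+Cn^{-2}\log n)^p\le b^\nu n^{-s}.$$

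Put $J_0=n/(p\log^2n)\ge1$ and $\lambda=b^{2\nu}J_0^{-2s}$. By (S1) and Fact 1,
$$U(\lambda)\le\lambda(p+1)^{\lfloor\nu\rfloor}+Cp\lambda J_0+2\lambda\le C\lambda n/\log^2n.$$
Thus $\mathcal N_\beta(\lambda)\le\log(1+1/\lambda)\,U(\lambda)/\lambda\le n$, and $(\beta,\lambda)$ is attainable. Theorem 3.3, with $\varepsilon/2$, gives $\operatorname{err}_\delta(\hat\beta)\le Cn^{\varepsilon/2}J_0^{-s}\le n^\varepsilon(p/n)^s$. □

**Proof of Corollary 4.1.** Put $\beta_l=1$ on the $d$ active inputs and $\beta_l=0$ elsewhere. Let $g$ be the Fourier truncation of $F$ to $\{\prod_l(1+\omega_l^2)\le n^2\}$. Then $\|f-g\|_{L^2}\le C_dn^{-a}$ and $\|g\|_\beta\le C_dn^{s-a}$. Apply (S9) with $r>s-\varepsilon/2$, and then Theorem 4.2. □

**Proof of Lemma 3.5.** Put $J_0=\lceil n/p'\rceil$. Let $f$ be a combination of the $2p'J_0\ge2n$ functions $\cos(2\pi jx_l)$ and $\sin(2\pi jx_l)$, for $1\le j\le J_0$ and $l\le p'$. Take the coefficients to be independent $N(0,\sigma^2/(p'J_0))$. If $\sigma=C_a^{-1}J_0^{-a}$, then $f$ lies in the stated class with probability tending to one.

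Given any $n$ values of $f$, the conditional variance of $f(x)$ is at most $\sigma^2$, and it integrates to at least $\sigma^2/2$. So it is at least $\sigma^2/4$ on a set of measure at least $1/3$. At each point of this set, any predictor errs by more than $\sigma/4$ with conditional probability at least $3/5$.

The set where the error exceeds $\sigma/4$ therefore has expected measure at least $1/5$. Its measure exceeds $1/10$ with probability at least $1/9$. Averaging over $f$ gives the claim. □
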